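\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\S{\mathbb S}
\def\P{\mathcal P}
\def\N{\mathcal N}
\def\T{\mathsf T}
\def\f{\varphi}
\def\irn{\int_{\R^2}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill{$\square$}\goodbreak\medskip}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diver}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Bubbles of arbitrary degree in the hyperbolic space:\\ index, nullity and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

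\noindent
{\footnotesize{\bf Abstract.}
\it Every bubble with constant mean curvature $k>1$ in $\H^3$ is a branched covering, of some degree $d\ge1$, of a round sphere. Cora and Musina proved that those of degree one are nondegenerate. We show that an arbitrary bubble has Morse index $2d-1-\nu$ and nullity $4d+5+2\nu$, where $\nu$ is the corank of a linearized Wronskian, and that the values taken by $\nu$ are exactly the integers $\nu\ge0$ with $(\nu+1)(\nu+2)\le 2d$. As applications, we find the optimal \L ojasiewicz exponents at every bubble, and prove that all nearby bubbles with almost constant mean curvature are coverings of embedded ones. The results hold in $\R^3$ as well.}

\bigskip

\section{Introduction}

Given a function $K$ on the hyperbolic space $\H^3$, a {\em $K$-bubble} is a closed surface of genus zero whose mean curvature is prescribed by $K$. In this paper branch points are allowed. We use the half-space model $(\R^3_+,p_3^{-2}\delta_{hj})$ and identify $\S^2$ with $\R^2\cup\{\infty\}$ through
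$$
\omega(z)=(\mu x,\mu y,1-\mu)\,,\qquad \mu=\frac{2}{1+|z|^2}\,,\qquad z=x+iy\,.
$$
Conformally parametrized $K$-bubbles are then the nonconstant solutions $u\in{\cal C}^2(\S^2,\H^3)$ to
\begin{equation}\label{eq:K}
J_K(u):=\mu^{-2}\Big(-\diver(u_3^{-2}\nabla u)-u_3^{-3}|\nabla u|^2e_3+2K(u)u_3^{-3}\,u_x\wedge u_y\Big)=0\,,
\end{equation}
see \cite{CoMu}. If $K$ is a constant $k>1$, then $J_k$ is the $L^2(\S^2)$-gradient of the energy
\begin{equation}\label{eq:E}
E(u)=\frac12\irn u_3^{-2}|\nabla u|^2\,dz-k\irn u_3^{-2}e_3\cdot u_x\wedge u_y\,dz\,.
\end{equation}

The $k$-bubbles can be listed. Put $\rho_k=\artanh(1/k)$, and let $U_q=\exp_q(\rho_kq_3\,\omega)$ parametrize the sphere of radius $\rho_k$ about $q\in\H^3$. By Hopf's argument (Lemma \ref{L:Hopf} in the Appendix), the $k$-bubbles are precisely the elements of the manifolds
$$
Z_d=\{\,U_q\circ g~|~q\in\H^3,\ g\in\Rat_d\,\}\,,\qquad d\ge1\,,\qquad \dim Z_d=4d+5\,,
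$$
where $\Rat_d$ is the set of rational maps of degree $d$. For $U\in Z_d$ we denote by $\ind(U)$ the Morse index of $E$ at $U$, by $\N_U$ the space of solutions $\f\in{\cal C}^2(\S^2,\R^3)$ to the linearized system $J_k'(U)\f=0$, and by $\nul(U)$ the dimension of $\N_U$. One always has $T_UZ_d\subseteq\N_U$, and $U$ is called {\em nondegenerate} if equality holds.

The main theorem of Cora and Musina \cite[Theorem 1.1]{CoMu} asserts that every $U\in Z_1$ is nondegenerate. We determine the index and the nullity of all $k$-bubbles, together with all the values that they can take.

Let $\P_n$ be the space of complex polynomials of degree at most $n$, and write $[A,B]=A'B-AB'$. Given $U=U_q\circ g\in Z_d$, with $g=P/Q$ in lowest terms, we linearize the Wronskian $[P,Q]$ and put
\begin{equation}\label{eq:T}
\T:\P_d\times\P_d\to\P_{2d-2}\,,\quad \T(A,B)=[A,Q]+[P,B]\,,\qquad \nu(U)=2d-1-\operatorname{rank}_\C\T\,.
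\end{equation}
Our main result is the following.

\begin{Theorem}[Index and nullity]\label{T:main}
Let $k>1$ and $d\ge1$.
\begin{itemize}
\item[$i)$] For every $U\in Z_d$ one has
$$
\ind(U)=2d-1-\nu(U)\,,\qquad \nul(U)=4d+5+2\nu(U)\,.
$$
In particular $2\ind(U)+\nul(U)=8d+3$, and $U$ is nondegenerate if and only if $\T$ is onto.
\item[$ii)$] An integer $\nu\ge0$ equals $\nu(U)$ for some $U\in Z_d$ if and only if $(\nu+1)(\nu+2)\le 2d$.
\end{itemize}
\end{Theorem}

Thus all bubbles in $Z_d$ are nondegenerate if and only if $d\le2$. If $m_d$ is the largest integer $m$ such that $m(m+1)\le2d$, we get the bounds
$$
2d-m_d\le\ind(U)\le 2d-1\,,\qquad 4d+5\le\nul(U)\le 4d+3+2m_d\,,
$$
and each of them is attained for every $d$. The space $\N_U$ is described explicitly in (\ref{eq:kernel}).

\medskip

We know of no earlier result on the linearized hyperbolic system for $d\ge2$. In $\R^3$, nondegeneracy was proved for $d=1$ in \cite{Is,Mu,ChMa} and for $g=z^d$ in \cite{SWZZ}. Guerra, Lamy and Zemas \cite{GLZ} then disproved the conjecture that it always holds. They reduced the question to the scalar operator
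\begin{equation}\label{eq:scalar}
-\Delta-|\nabla(\omega\circ g)|^2\qquad\text{on $\S^2$}\,,
\end{equation}
which governs the hyperbolic problem too, as we shall see.

The operator (\ref{eq:scalar}) is classical in minimal surface theory. Montiel and Ros \cite{MoRo} and Ejiri and Kotani \cite{EjKo} described its kernel through residue conditions; its nullity is odd, and its index is at most $2d-1$, with equality for generic $g$. The bound $2m_d+1$ for its nullity follows from the theory of harmonic spheres \cite{Ba,Ej,Ko}, and Lemaire and Wood \cite{LeWo} related the exceptional maps to the coalescence of preimages of the Wronski map. The best general lower bound for the index that we are aware of is $2d+1-2m_d$, from Karpukhin's paper \cite{Ka}. To our knowledge, the exact index formula is new also for (\ref{eq:scalar}); it replaces this bound by the optimal one, $2d-m_d$. Our proof does not rely on these results. It combines an explicit space of nonpositive directions with an identity of Bochner--Kodaira type, as in H\"ormander's $L^2$ method \cite{Ho}. Identities of this type were recently used by Ball and Madnick \cite{BaMa} to bound the area index of minimal two-spheres in $\S^{2n}$.

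\medskip

Nondegeneracy is usually needed for two purposes: to estimate approximate solutions, and to describe the solutions to perturbed problems. We carry out both tasks near every bubble, degenerate or not. The reason is that each solution in $\N_U\setminus T_UZ_d$ violates conformality, to second order, at some branch point. Below, $H^{2,s}$ is the space of maps $\S^2\to\R^3$ with two derivatives in $L^s$.

\begin{Theorem}[\L ojasiewicz inequalities]\label{T:Loj}
Let $U\in Z_d$ and $s\in[2,\infty)$. Put $\sigma=1$ if $U$ is nondegenerate, and $\sigma=2$ otherwise. There exists $C>0$ such that
$$
\dist_{H^{2,s}}(u,Z_d)\le C\,\|J_k(u)\|_{L^s}^{1/\sigma}\,,\qquad |E(u)-E(U)|\le C\,\|J_k(u)\|_{L^s}^{1+1/\sigma}
$$
for all $u$ in a neighborhood of $U$ in $H^{2,s}$. Neither exponent can be increased.
\end{Theorem}

The problem of finding optimal \L ojasiewicz inequalities at degenerate Euclidean bubbles was raised in \cite{GLZ}. Theorem \ref{T:Eucl} solves it, in the energy norms. These estimates are local, and we do not consider bubble trees.

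\begin{Theorem}[Rigidity]\label{T:rigid}
Let $U\in Z_d$ and let $\Omega\Subset\H^3$ be an open set containing $U(\S^2)$. There exists $\delta>0$ with the following property. If $K\in{\cal C}^1(\H^3)$ and $u$ is a $K$-bubble such that
$$
\|K-k\|_{{\cal C}^1(\overline\Omega)}+\|u-U\|_{{\cal C}^1(\S^2)}<\delta\,,
$$
then $u=\hat u\circ\hat g$ for an embedded $K$-bubble $\hat u$ and some $\hat g\in\Rat_d$.
\end{Theorem}

Hence, however large $\N_U$ is, no new surfaces bifurcate from $Z_d$, and the perturbation problem reduces to the case $d=1$ studied in \cite{CoMu}.

Theorem \ref{T:main} is proved in Section \ref{S:index}, and Theorems \ref{T:Loj}, \ref{T:rigid} in Section \ref{S:nonlinear}. The Appendix contains the classification of $k$-bubbles and the consequences in the Euclidean setting.

\section{Notation and preliminaries}

The Euclidean scalar product is denoted by a dot and is extended bilinearly to $\C^3$. We use the Wirtinger derivatives $\partial_z,\partial_{\bar z}$, while $dz$ stands for the Lebesgue measure. Integrals with no indicated domain are taken over $\R^2$ with respect to $dz$.

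\subsection{Polynomials and rational maps}

A smooth section of ${\cal O}(n)$ is a smooth function $\chi:\C\to\C$ such that $z^n\chi(1/z)$ extends smoothly to $z=0$. The holomorphic sections are the elements of $\P_n$, and a nonzero $A\in\P_n$ has a zero of order $n-\deg A$ at $\infty$. Common zeros and divisibility are always understood on the whole sphere. All the objects below transform naturally under $z\mapsto1/z$, so that local arguments need to be given at finite points only. In our integrations by parts, the differentiated quantities are $O(|z|^{-2})$ and no boundary terms occur.

Let $g=P/Q\in\Rat_d$, where $P,Q\in\P_d$ have no common zero. We put
$$
W=[P,Q]\in\P_{2d-2}\,,\qquad N=|P|^2+|Q|^2\,,\qquad \kappa=\frac{|W|^2}{N^2}\,,\qquad G=\omega\circ g\,.
$$
Then
\begin{equation}\label{eq:kappa}
(\log N)_{z\bar z}=\kappa\,,\qquad \tfrac12|\nabla G|^2=\mu(g)^2|g'|^2=4\kappa\,.
\end{equation}
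The branch points of $g$ are the zeros of $W$. If $b(\zeta)$ is the order of $W$ at $\zeta\in\S^2$, then $\sum_\zeta b(\zeta)=2d-2$.

To any $(A,B)\in\P_d\times\P_d$ we associate
$$
\psi_{A,B}=AQ-BP\in\P_{2d}\,,\qquad f_{A,B}=\frac{A\overline P+B\overline Q}{N}\in{\cal C}^\infty(\S^2,\C)\,.
$$
Notice that $\psi_{A,B}/Q^2$ is the derivative of $(P+tA)/(Q+tB)$ at $t=0$. The map $(A,B)\mapsto\psi_{A,B}$ has kernel $\C(P,Q)$, hence it is onto $\P_{2d}$. Moreover $f_{P,Q}=1$ and $\T(P,Q)=2W$. Writing $\psi=\psi_{A,B}$ and $\T=\T(A,B)$, one checks by expanding that
\begin{equation}\label{eq:alg}
P\psi'-2P'\psi=P\,\T-2AW\,,\qquad Q\psi'-2Q'\psi=Q\,\T-2BW\,.
\end{equation}

\subsection{The energy in polar coordinates}\label{SS:polar}

Fix $q\in\H^3$ and write the points of $\H^3\setminus\{q\}$ as $\exp_q(rq_3\gamma)$, with $r>0$, $\gamma\in\S^2$. The metric becomes $dr^2+\sinh^2\!r\,|d\gamma|^2$. Let $\mathsf v(r)=\int_0^r\sinh^2t\,dt$, and let $d\S^2$ be the area form given by the outer normal. Both $\mathsf v(r)\,d\S^2$ and $-\frac12p_3^{-2}dp_1\wedge dp_2$ are smooth primitives of the volume form of $\H^3$, so they differ by an exact form. Therefore, for a map $u=(r,\gamma)$ that avoids $q$,
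\begin{equation}\label{eq:polar}
E(u)=\frac12\int|\nabla r|^2+\int\sinh^2\!r\,\Big(\frac12|\nabla\gamma|^2-j(\gamma)\Big)+\int h(r)\,j(\gamma)\,,
\end{equation}
where $j(\gamma)=-\gamma\cdot\gamma_x\wedge\gamma_y$ and $h(r)=\sinh^2r-2k\,\mathsf v(r)$. Since $h'(r)=2\sinh^2\!r\,(\coth r-k)$, we have
\begin{equation}\label{eq:h}
h'(\rho_k)=0\,,\qquad h''(\rho_k)=-2\,.
\end{equation}
If $\gamma=\omega\circ w$, then
\begin{equation}\label{eq:dbar}
j(\gamma)=\mu(w)^2\big(|w_z|^2-|w_{\bar z}|^2\big)\,,\qquad \frac12|\nabla\gamma|^2-j(\gamma)=2\mu(w)^2|w_{\bar z}|^2\,.
\end{equation}

The bubble $U=U_q\circ g$ is given by $r\equiv\rho_k$, $w=g$. We identify a smooth vector field $\f$ along $U$ with the pair $(f,\chi)$, where the real function $f$ is the variation of $r$, and $\chi/Q^2$ is the variation of $w$. Near the zeros of $Q$ this means that $-\chi/P^2$ is the variation of $1/w$. Thus $f$ ranges over ${\cal C}^\infty(\S^2,\R)$ and $\chi$ over the smooth sections of ${\cal O}(2d)$.

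\section{Index and nullity of hyperbolic $k$-bubbles}\label{S:index}

We fix $U=U_q\circ g\in Z_d$ and write $\nu=\nu(U)$. On ${\cal C}^\infty(\S^2,\C)$ we introduce the Hermitian form
$$
I(f)=\frac14\int\big(|\nabla f|^2-|\nabla G|^2|f|^2\big)=\int\big(|f_{\bar z}|^2-2\kappa|f|^2\big)\,,
$$
whose kernel consists of the solutions on $\S^2$ to
\begin{equation}\label{eq:jacobi}
f_{z\bar z}+2\kappa f=0\,.
\end{equation}
The complex index and nullity of $I$ equal the index and nullity of its restriction to real functions. The first lemma extends the splittings found in \cite{CoMu} for $d=1$ and in \cite{GLZ} for the Euclidean kernel.

\begin{Lemma}\label{L:split}
The map $U$ is a critical point of $E$, and for $\f=(f,\chi)$ we have
\begin{equation}\label{eq:second}
E''(U)[\f,\f]=4I(f)+16\sinh^2\!\rho_k\int\frac{|\chi_{\bar z}|^2}{N^2}\,.
\end{equation}
Moreover, $Z_d$ is an embedded submanifold of $H^{2,s}$, of dimension $4d+5$, on which $E$ is constant, and
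\begin{equation}\label{eq:tangent}
T_UZ_d=\{\,(\alpha\cdot G,\chi)~|~\alpha\in\R^3,\ \chi\in\P_{2d}\,\}\,.
\end{equation}
\end{Lemma}

\proof
Take a smooth curve $u_t=(\rho_k+tf,\gamma_t)$ through $U$ with velocity $\f$. The integral of $j(\gamma_t)$ is constantly $4\pi d$, and $j(G)=4\kappa$. By (\ref{eq:polar})--(\ref{eq:dbar}) and since $\mu(g)=2|Q|^2/N$,
$$
E(u_t)=4\pi d\,h(\rho_k)+\frac{t^2}2\int\big(|\nabla f|^2-8\kappa f^2\big)+8t^2\sinh^2\!\rho_k\int\frac{|\chi_{\bar z}|^2}{N^2}+O(t^3)\,.
$$
This shows that $U$ is critical, gives the value of $E$ on $Z_d$, and proves (\ref{eq:second}).

Variations of $g$ produce all the pairs $(0,\chi)$ with $\chi\in\P_{2d}$. A variation $\dot q$ of the center produces a field with $f=q_3^{-1}\dot q\cdot G$, by the first variation of the distance. This field lies in $\N_U$, so its component $\chi$ is holomorphic by (\ref{eq:second}). Hence $(q,g)\mapsto U_q\circ g$ is an immersion and its differential has the range in (\ref{eq:tangent}).

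Finally, assume that $U_{q_j}\circ g_j\to U$ almost everywhere. Then $q_j$ is bounded and $U(\S^2)$ is the sphere of radius $\rho_k$ about any of its limit points, so $q_j\to q$. If $g_j=P_j/Q_j$ with $(P_j,Q_j)$ of unit norm, any limit pair satisfies $P_\infty Q=PQ_\infty$ and so is a multiple of $(P,Q)$. Thus $g_j\to g$ in $\Rat_d$, and the immersion is an embedding.
\QED

\subsection{The scalar problem}

We shall use the operator
$$
D\chi=N^2\big(N^{-2}\chi\big)_z=\chi_z-2(\log N)_z\,\chi\,,
$$
which maps smooth sections of ${\cal O}(2d)$ to smooth sections of ${\cal O}(2d-2)$. We also put
$$
{\cal H}=\{\,f_{A,B}~|~A,B\in\P_d\,\}\,,\qquad {\cal H}_0=\{\,f_{A,B}~|~\T(A,B)=0\,\}\,.
$$

\begin{Lemma}\label{L:negative}
Let $A,B\in\P_d$ and write $f=f_{A,B}$, $\psi=\psi_{A,B}$, $\T=\T(A,B)$. Then
\begin{equation}\label{eq:three}
f_{\bar z}=\frac{\psi\overline W}{N^2}\,,\qquad D\psi=\T-2Wf\,,\qquad f_{z\bar z}+2\kappa f=\frac{\T\,\overline W}{N^2}\,,
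\end{equation}
and
\begin{equation}\label{eq:negative}
I(f)=-\frac12\int\frac{|\T|^2}{N^2}\,.
\end{equation}
Moreover, $\dim_\C{\cal H}=2d+2$ and $\dim_\C{\cal H}_0=\nu+3$.
\end{Lemma}

\proof
For the first identity, observe that
$$
N^2f_{\bar z}=(A\overline{P'}+B\overline{Q'})(P\overline P+Q\overline Q)-(A\overline P+B\overline Q)(P\overline{P'}+Q\overline{Q'})=(AQ-BP)\overline W.
$$
The second one follows from (\ref{eq:alg}), because
$$
N\,D\psi=\overline P(P\psi'-2P'\psi)+\overline Q(Q\psi'-2Q'\psi)=N\,\T-2W(A\overline P+B\overline Q)\,.
$$
The first one gives $f_{z\bar z}=\overline WN^{-2}D\psi$, whence the third.

Since $\overline\T$ is antiholomorphic, $\int N^{-2}\,\overline\T\,D\psi=\int(N^{-2}\,\overline\T\,\psi)_z=0$. By (\ref{eq:three}) this reads
$$
\int\frac{fW\,\overline\T}{N^2}=\frac12\int\frac{|\T|^2}{N^2}\,.
$$
As $I(f)=-\int\overline f\,(f_{z\bar z}+2\kappa f)=-\int N^{-2}\,\overline f\,\overline W\,\T$, we obtain (\ref{eq:negative}).

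If $f=0$ then $\psi=0$ by (\ref{eq:three}), so $(A,B)=c(P,Q)$ and $c=f=0$. Thus $(A,B)\mapsto f_{A,B}$ is injective, and the dimensions follow from (\ref{eq:T}).
\QED

\begin{Lemma}\label{L:positive}
Let $f\in{\cal C}^\infty(\S^2,\C)$ satisfy
\begin{equation}\label{eq:orth}
\int\frac{fW\,\overline S}{N^2}=0\qquad\text{for every $S\in\P_{2d-2}$}\,.
\end{equation}
Then $I(f)\ge0$, and $I(f)=0$ implies $f\in{\cal H}_0$.
\end{Lemma}

\proof
The operator $D$ is elliptic on $\S^2$. For all smooth sections $\chi$ of ${\cal O}(2d)$ and $S$ of ${\cal O}(2d-2)$ we have
$$
\int N^{-2}\,D\chi\;\overline S=-\int N^{-2}\,\chi\,\overline{S_{\bar z}}\,.
$$
Hence the cokernel of $D$ is $\P_{2d-2}$, and by (\ref{eq:orth}) there is a smooth section $\chi$ such that $D\chi=-2Wf$. Put
$$
M:=\int\frac{|D\chi|^2}{N^2}=4\int\kappa|f|^2\,.
$$
Integration by parts gives $M=-\int N^{-2}\,\overline\chi\,(D\chi)_{\bar z}$. On one hand, $(D\chi)_{\bar z}=-2Wf_{\bar z}$. On the other hand, $(D\chi)_{\bar z}=D(\chi_{\bar z})-2\kappa\chi$ by (\ref{eq:kappa}). After a further integration by parts we get
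$$
M=2\int\frac{f_{\bar z}\,W\,\overline\chi}{N^2}\,,\qquad M=\int\frac{|\chi_{\bar z}|^2}{N^2}+2\int\frac{\kappa|\chi|^2}{N^2}\,.
$$
It follows that
$$
\int\Big|f_{\bar z}-\frac{\chi\overline W}{N^2}\Big|^2=\int|f_{\bar z}|^2-M+\frac12\Big(M-\int\frac{|\chi_{\bar z}|^2}{N^2}\Big)\,,
$$
that is,
$$
I(f)=\int\Big|f_{\bar z}-\frac{\chi\overline W}{N^2}\Big|^2+\frac12\int\frac{|\chi_{\bar z}|^2}{N^2}\ \ge0\,.
$$
If $I(f)=0$, then $\chi\in\P_{2d}$, so that $\chi=\psi_{A,B}$ for some $A,B$. Moreover $f-f_{A,B}$ is holomorphic by (\ref{eq:three}), hence constant. Adding a multiple of $(P,Q)$ to $(A,B)$ does not change $\psi_{A,B}$, so we can assume that $f=f_{A,B}$. Then $-2Wf=D\chi=\T(A,B)-2Wf$, which gives $\T(A,B)=0$.
\QED

The quadratic differential in the next proof is the one used in \cite{MoRo,EjKo}.

\begin{Lemma}\label{L:trivial}
Let $f$ be a real solution to (\ref{eq:jacobi}) on $\S^2$ whose differential vanishes at every branch point of $g$. Then $f=\alpha\cdot G$ for some $\alpha\in\R^3$.
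\end{Lemma}

\proof
Away from the branch points, endow $\S^2$ with the metric $4\kappa|dz|^2$, for which $G$ is a local isometry. The $(2,0)$-part of the Hessian of $f$ is the quadratic differential with coefficient $\beta=f_{zz}-(\log\kappa)_zf_z$. Since $(\log\kappa)_{z\bar z}=-2\kappa$, equation (\ref{eq:jacobi}) gives
$$
\beta_{\bar z}=-2(\kappa f)_z+2\kappa f_z+2\kappa_zf=0\,.
$$
Near a branch point $\zeta$ we have $(\log\kappa)_z=O(|z-\zeta|^{-1})$ and $f_z=O(|z-\zeta|)$. Thus $\beta$ extends to a holomorphic quadratic differential on $\S^2$, and so $\beta=0$. Together with (\ref{eq:jacobi}), this says that the Hessian of $f$ is $-f$ times the metric. Hence the vector $\alpha=fG+dG(\operatorname{grad}f)$ has zero differential on the connected set of regular points, and $f=\alpha\cdot G$.
\QED

\begin{Lemma}\label{L:scalar}
The form $I$ has index $2d-1-\nu$ and nullity $3+2\nu$. Its kernel is ${\cal H}_0+\overline{{\cal H}_0}$.
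\end{Lemma}

\proof
By (\ref{eq:negative}), $I$ is negative definite on any complement of ${\cal H}_0$ in ${\cal H}$. Thus
\begin{equation}\label{eq:lower1}
\ind I\ge 2d-1-\nu\,.
\end{equation}
By (\ref{eq:three}), the functions in ${\cal H}_0$, and hence their conjugates, solve (\ref{eq:jacobi}). The space ${\cal H}_0\cap\overline{{\cal H}_0}$ is spanned by real functions, and their differentials vanish at the zeros of $W$, again by (\ref{eq:three}). Lemma \ref{L:trivial} shows that it has dimension at most $3$. Thus
\begin{equation}\label{eq:lower2}
\nul I\ge\dim_\C\big({\cal H}_0+\overline{{\cal H}_0}\big)\ge 2(\nu+3)-3=3+2\nu\,.
\end{equation}
Now let ${\cal E}$ be spanned by the eigenfunctions of $-f_{z\bar z}-2\kappa f=\lambda\mu^2f$ on $\S^2$ with $\lambda\le0$. Then $I\le0$ on ${\cal E}$. The functions in ${\cal E}$ that satisfy (\ref{eq:orth}) form a subspace of codimension at most $2d-1$, which is contained in ${\cal H}_0$ by Lemma \ref{L:positive}. Therefore
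$$
\ind I+\nul I=\dim_\C{\cal E}\le(2d-1)+(\nu+3)=(2d-1-\nu)+(3+2\nu)\,,
$$
and equalities must hold throughout (\ref{eq:lower1}) and (\ref{eq:lower2}).
\QED

\subsection{The range of $\nu$}

We consider the space of polynomials
$$
\Psi=\{\,\psi_{A,B}~|~\T(A,B)=0\,\}\subseteq\P_{2d}\,.
$$
Since $\T(P,Q)\ne0$, its dimension is $n:=\nu+3$. It contains $P^2$ and $Q^2$. We claim that, for $\psi\in\P_{2d}$,
\begin{equation}\label{eq:divides}
\psi\in\Psi\qquad\Longleftrightarrow\qquad W\ \text{ divides both }\ [\psi,P^2]\ \text{ and }\ [\psi,Q^2]\,.
\end{equation}
Indeed, let $\psi=\psi_{A,B}$. By (\ref{eq:alg}), the condition on the right means that $W$ divides $P^2\,\T(A,B)$ and $Q^2\,\T(A,B)$. This amounts to $\T(A,B)=2cW$ for some $c\in\C$, and one can subtract $c(P,Q)$ from $(A,B)$ without changing $\psi$.

\begin{Lemma}\label{L:count}
For $\zeta\in\S^2$ let $o(\zeta)$ be the largest order at $\zeta$ of a nonzero element of $\Psi$. Then the numbers $e(\zeta):=o(\zeta)-b(\zeta)-(n-1)$ are nonnegative, and
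$$
\sum_{\zeta\in\S^2}e(\zeta)\le 2d-(n-1)(n-2)\,.
$$
\end{Lemma}

\proof
Let $o_0<\dots<o_{n-1}=o(\zeta)$ be the orders at $\zeta$ of the nonzero elements of $\Psi$. Exchanging $P$ and $Q$ if needed, we can assume that $Q(\zeta)\neq0$. Then $o_0=0$. For $\psi\in\Psi$ we have $(\psi/Q^2)'=-2BW/Q^3$ by (\ref{eq:alg}), so that $o_1\ge b(\zeta)+1$. Hence $o_j\ge b(\zeta)+j$ for all $j\ge1$, and in particular $e(\zeta)\ge0$.

The Wronskian determinant of a basis of $\Psi$ is a nonzero element of $\P_{n(2d+1-n)}$. Its order at $\zeta$ is $\sum_j(o_j-j)\ge(n-1)b(\zeta)+e(\zeta)$. Summing over $\zeta$ we obtain
$$
\sum_\zeta e(\zeta)\le n(2d+1-n)-(n-1)(2d-2)=2d-(n-1)(n-2)\,.
$$
\QED

The next construction starts from Barbosa's totally isotropic monomial curves \cite{Ba}. It is an algebraic counterpart of the degeneration of harmonic spheres studied in \cite{Ej,Ko}.

\begin{Lemma}\label{L:examples}
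Let $m\ge1$ and $2d\ge m(m+1)$. There exists $g\in\Rat_d$ for which $\nu=m-1$.
\end{Lemma}

\proof
If $m=1$ take $g=z^d$. Then $\T(A,0)=A'$ and $\T(0,z^j)=(d-j)z^{d+j-1}$, so $\T$ is onto. From now on $m\ge2$. We put
$$
a=d-\frac{m(m-1)}2\ge m\,,\qquad \Lambda=\{0,\pm1,\dots,\pm(m-1),\pm a\}\,.
$$
The $m$ positive elements of $\Lambda$ add up to $d$. Let $Y$ be the space of Laurent polynomials spanned by the monomials $\epsilon_l=z^l$, $l\in\Lambda$, and let $\theta=z\frac d{dz}$. For $y_1,\dots,y_r\in Y$ we write $\Wr(y_1,\dots,y_r)=\det(\theta^{j-1}y_i)$. For monomials, this determinant is a Vandermonde determinant times their product. Hence its exponents always lie in $[1-d,d-1]$ if $r=m-1$, and in $[-d,d]$ if $r=m$ or $r=m+1$.

\paragraph{A family of isotropic planes.}
The numbers $c_l=\prod_{l'\in\Lambda\setminus\{l\}}(l-l')^{-1}$ satisfy $c_{-l}=c_l$. By Lagrange interpolation, $\sum_lc_l\,l^j=0$ for $0\le j<2m$. We endow $Y$ with the nondegenerate symmetric bilinear form $(\epsilon_l,\epsilon_{l'})=c_l^{-1}\delta_{l+l',0}$, and for $\zeta\in\C\setminus\{0\}$ we put
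$$
\xi_j(\zeta)=\sum_{l\in\Lambda}c_l\,l^j\zeta^l\epsilon_{-l}\,,\qquad\text{so that}\qquad (y,\xi_j(\zeta))=(\theta^jy)(\zeta)\,.
$$
For $i,j\le m-1$ we have $(\xi_i,\xi_j)=(-1)^j\sum_lc_l\,l^{i+j}=0$. Further,
$$
\Xi(\zeta)=\zeta^d\,\xi_0(\zeta)\wedge\dots\wedge\xi_{m-1}(\zeta)
$$
is a $\bigwedge^mY$-valued polynomial of degree $2d$ with no zeros on $\S^2$, as its components are nonzero multiples of powers of $\zeta$, including $\zeta^0$ and $\zeta^{2d}$. It represents an isotropic $m$-plane $L(\zeta)\subset Y$ for each $\zeta\in\S^2$, with
$$
L(0)=\langle\epsilon_l~|~l>0\rangle\,,\qquad L(\infty)=\langle\epsilon_l~|~l<0\rangle\,.
$$

We claim that there is an isotropic $(m-1)$-plane $F=\langle y_1,\dots,y_{m-1}\rangle\subset Y$ such that
\begin{itemize}
\item[$(a)$] $F\cap L(\zeta)=\{0\}$ for every $\zeta\in\S^2$;
\item[$(b)$] $R:=z^{d-1}\Wr(y_1,\dots,y_{m-1})\in\P_{2d-2}$ vanishes neither at $0$ nor at $\infty$.
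\end{itemize}
The connected group $SO(Y)$ acts transitively on the isotropic $(m-1)$-planes, and on the quadric of isotropic lines, which has dimension $2m-1$. In this quadric, the union of the spaces $\mathbb P(L(\zeta))$ is a subvariety of dimension at most $m$, while $\mathbb P(F)$ has dimension $m-2$. On a homogeneous variety, a general translate of a subvariety misses a given subvariety if the sum of their dimensions is less than the ambient dimension \cite{Kl}. So $(a)$ holds for general $F$. Each of the two conditions in $(b)$ is Zariski open and is fulfilled by some $F$, namely by the span of the $m-1$ lowest, respectively highest, monomials. The claim follows.

\paragraph{The rational map.}
For $y\in Y$ we put
$$
\psi_y=z^d\Wr(y_1,\dots,y_{m-1},y)\in\P_{2d}\,.
$$
Then $\psi_y=0$ if and only if $y\in F$. We have $\psi_y(\zeta)=(y,\eta(\zeta))$, where $\eta(\zeta)\in L(\zeta)\cap F^\perp$ is the contraction of $\Xi(\zeta)$ with $y_1\wedge\dots\wedge y_{m-1}$. This vector vanishes only if $F\cap L(\zeta)^\perp\ne\{0\}$. But every isotropic vector in $L(\zeta)^\perp$ belongs to $L(\zeta)$. Thus, by $(a)$, the class of $\eta(\zeta)$ in the nondegenerate three-dimensional space $F^\perp/F$ is isotropic and nonzero, for every $\zeta\in\S^2$.

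Choose $y_+,y_0,y_-\in F^\perp$, inducing a basis of $F^\perp/F$ for which the isotropic cone has equation $(y_+,\cdot)(y_-,\cdot)=(y_0,\cdot)^2$. Then $\psi_{y_+}\psi_{y_-}=\psi_{y_0}^2$, and $\psi_{y_+},\psi_{y_-}$ have no common zero. Therefore
$$
\psi_{y_+}=P^2\,,\qquad\psi_{y_0}=PQ\,,\qquad\psi_{y_-}=Q^2
$$
for some $P,Q\in\P_d$ with no common zero. We take $g=P/Q\in\Rat_d$.

\paragraph{Computation of $\nu$.}
Jacobi's identity for Wronskians gives, for $y,\tilde y\in Y$,
$$
[\psi_y,\psi_{\tilde y}]=-R\;z^d\Wr(y_1,\dots,y_{m-1},y,\tilde y)\in R\,\P_{2d}\,.
$$
In particular, $R$ divides $[P^2,PQ]=P^2W$ and $[PQ,Q^2]=Q^2W$, so that $W$ is a nonzero constant multiple of $R$. By (\ref{eq:divides}), every $\psi_y$ belongs to $\Psi$. Hence $n\ge\dim Y/F=m+2$.

To prove the opposite inequality, notice that $\epsilon_a,\epsilon_{-a}\notin F$ by $(a)$. The exponents in $\Wr(y_1,\dots,y_{m-1},\epsilon_a)$ are at least $a+1-d$, so $\psi_{\epsilon_a}$ has order at least $a+1$ at $0$. In the same way, $\psi_{\epsilon_{-a}}$ has order at least $a+1$ at $\infty$. Since $b(0)=b(\infty)=0$ by $(b)$, Lemma \ref{L:count} yields
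$$
2(a+2-n)\le 2a+m(m-1)-(n-1)(n-2)\,,
$$
that is, $(n-2)(n-3)\le m(m-1)$. Thus $n=m+2$ and $\nu=m-1$.
\QED

\paragraph{Proof of Theorem \ref{T:main}.}
The last term in (\ref{eq:second}) is nonnegative, does not involve $f$, and vanishes exactly for $\chi\in\P_{2d}$. Hence $\ind(U)=\ind I$. The elements of $\N_U$ are smooth by elliptic regularity, and Lemma \ref{L:scalar} gives
\begin{equation}\label{eq:kernel}
\N_U=\big\{\,(\operatorname{Re}f_{A,B},\,\chi)~\big|~A,B\in\P_d\,,\ \T(A,B)=0\,,\ \chi\in\P_{2d}\,\big\}\,,
\end{equation}
a real vector space of dimension $(3+2\nu)+(4d+2)$. This proves $i)$. The condition in $ii)$ is necessary by Lemma \ref{L:count}, since $(n-1)(n-2)=(\nu+2)(\nu+1)$, and it is sufficient by Lemma \ref{L:examples}.
\QED

\section{Approximate solutions and the perturbed problem}\label{S:nonlinear}

We fix $U=U_q\circ g\in Z_d$. After a rotation of $\S^2$, we can assume that $\infty$ is not a branch point. We put $X=H^{2,s}$, with norm $\|\cdot\|$, and let $X_0\subset X$ be the $L^2(\S^2)$-orthogonal complement of $T_UZ_d$.

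By the Sobolev embeddings, $E$ and $J_k:X\to L^s$ are smooth near $U$. The operator $J_k'(U):X\to L^s$ is elliptic and formally self-adjoint. Thus it is Fredholm, its kernel is $\N_U$, and its range is the orthogonal complement of $\N_U$. In particular, a bounded sequence in $X$ has a convergent subsequence if its image under $J_k'(U)$ converges.

For $u\in{\cal C}^2(\S^2,\H^3)$ put $\Phi(u)=u_3^{-2}u_z\cdot u_z$. For any $K$ we have
\begin{equation}\label{eq:Phi}
\mu^2J_K(u)\cdot u_z=-4u_3^{-2}u_{z\bar z}\cdot u_z+4u_3^{-3}(u_3)_{\bar z}\,u_z\cdot u_z=-2\,\Phi(u)_{\bar z}\,.
\end{equation}
Since $\Phi(u)=O(|z|^{-4})$, we recover the fact that $u_z\cdot u_z\equiv0$ for every $K$-bubble $u$.

\begin{Lemma}[Second order obstruction]\label{L:obstruction}
Let $\f\in\N_U\setminus T_UZ_d$. There exist a branch point $\zeta$ of $g$ and a direction $\tau\in T_UZ_d$ such that
$$
\f_z(\zeta)\cdot\f_z(\zeta)\neq0\,,\qquad E'''(U)[\f,\f,\tau]\neq0\,.
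$$
\end{Lemma}

\proof
Write $\f=(f,\chi)$, so that $f$ solves (\ref{eq:jacobi}) and $\chi\in\P_{2d}$. By (\ref{eq:tangent}) and Lemma \ref{L:trivial}, there is a branch point $\zeta$ such that $f_z(\zeta)\ne0$.

Since $dU(\zeta)=0$, the derivative $\f_z(\zeta)$ transforms as a complexified tangent vector under changes of coordinates in $\H^3$. We compute its square in the coordinates $(r,w)$ of Subsection \ref{SS:polar}, replacing $w$ by $1/w$ if $g(\zeta)=\infty$. The metric is $dr^2+\sinh^2\!r\,\mu(w)^2dw\,d\overline w$ and the variation $\dot w$ of $w$ is holomorphic. Hence, at the point $\zeta$,
\begin{equation}\label{eq:square}
U_3^{-2}\f_z\cdot\f_z=f_z^2+\sinh^2\!\rho_k\,\mu(g)^2\,\dot w_z\,\overline{\dot w_{\bar z}}=f_z^2\ne0\,.
\end{equation}

Next, put $\tau_\zeta=U_z/(z-\zeta)$. The fields $2\operatorname{Re}\tau_\zeta$ and $-2\operatorname{Im}\tau_\zeta$ correspond to the variations $g'/(z-\zeta)$ and $ig'/(z-\zeta)$ of $w$, that is, to $f=0$ and $\chi=W/(z-\zeta)$, $\chi=iW/(z-\zeta)$. These are elements of $\P_{2d}$, so both fields belong to $T_UZ_d$. The Cauchy--Pompeiu formula and (\ref{eq:Phi}) give
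$$
\Phi(u)(\zeta)=\frac1{2\pi}\int\frac{J_k(u)\cdot u_z}{z-\zeta}\,\mu^2\,.
$$
We take $u=U+t\f$. Then $J_k(u)=\frac12t^2J_k''(U)[\f,\f]+O(t^3)$ uniformly on $\S^2$, and $\Phi(u)(\zeta)=t^2f_z(\zeta)^2+O(t^3)$ by (\ref{eq:square}). Comparing the terms of order $t^2$ we find
$$
E'''(U)[\f,\f,\tau_\zeta]=4\pi f_z(\zeta)^2\,.
$$
Thus one of the fields $\operatorname{Re}\tau_\zeta$, $\operatorname{Im}\tau_\zeta$ has the required property.
\QED

\paragraph{Proof of Theorem \ref{T:Loj}.}
By the inverse function theorem, any $u$ close to $U$ can be written as $u=V+v$, with $V\in Z_d$ close to $U$ and $v\in X_0$ small. We claim that, near $U$,
\begin{equation}\label{eq:claim}
\|v\|^\sigma\le C\|J_k(u)\|_{L^s}\,.
\end{equation}
If not, there are $u_j=V_j+t_j\f_j$ such that $V_j\to U$ in $Z_d$, $t_j\to0^+$, $\f_j\in X_0$, $\|\f_j\|=1$ and $\|J_k(u_j)\|_{L^s}=o(t_j^\sigma)$. Since $J_k(u_j)=t_jJ_k'(V_j)\f_j+O(t_j^2)$, we have $J_k'(U)\f_j\to0$. Up to a subsequence, $\f_j\to\f\in\N_U\cap X_0$ with $\|\f\|=1$. In particular $\f\notin T_UZ_d$, which is absurd if $\sigma=1$.

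If $\sigma=2$, take $\tau$ as in Lemma \ref{L:obstruction} and choose $\tau_j\in T_{V_j}Z_d$ converging to $\tau$. Since $E'(V_j)=0$ and $E''(V_j)[\,\cdot\,,\tau_j]=0$, Taylor's formula gives
$$
o(t_j^2)=E'(u_j)\tau_j=\frac{t_j^2}2\,E'''(V_j)[\f_j,\f_j,\tau_j]+O(t_j^3)\,.
$$
Hence $E'''(U)[\f,\f,\tau]=0$, a contradiction. This proves (\ref{eq:claim}) and the first inequality. The second one follows from (\ref{eq:claim}), because $3/\sigma\ge1+1/\sigma$ and
$$
E(u)-E(U)=E(V+v)-E(V)=\frac12E'(u)v+O(\|v\|^3)\,.
$$

It remains to prove optimality. If $\sigma=1$, choose $\f$ such that $E''(U)[\f,\f]\ne0$. If $\sigma=2$, the symmetric trilinear form $E'''(U)$ is not identically zero on $\N_U$ by Lemma \ref{L:obstruction}. By polarization, the same is true for the cubic polynomial $E'''(U)[\f,\f,\f]$, and we choose $\f\in\N_U\setminus T_UZ_d$ at which it does not vanish. In both cases $\f\notin T_UZ_d$, and for small $t>0$ the maps $u_t=U+t\f$ satisfy
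$$
\|J_k(u_t)\|_{L^s}\le Ct^\sigma\,,\qquad \dist_X(u_t,Z_d)\ge ct\,,\qquad |E(u_t)-E(U)|\ge ct^{\sigma+1}
$$
for some $c,C>0$. This excludes any larger exponent.
\QED

\paragraph{Proof of Theorem \ref{T:rigid}.}
Let $K_j\to k$ in ${\cal C}^1(\overline\Omega)$, and let $u_j$ be $K_j$-bubbles such that $u_j\to U$ in ${\cal C}^1$. It suffices to prove the conclusion for $j$ large. We take $s=4$, so that $X\hookrightarrow{\cal C}^1(\S^2,\R^3)$. By (\ref{eq:K}), $\mu^{-2}\Delta u_j\to\mu^{-2}\Delta U$ uniformly, hence $u_j\to U$ in $X$.

We begin with a reduction in degree one, similar to \cite[Lemma 4.3]{CoMu}. Put $\N_1=\N_{U_q}=T_{U_q}Z_1$, and let $X_1$ be its $L^2(\S^2)$-orthogonal complement in $X$. The map
$$
{\cal C}^1(\overline\Omega)\times\H^3\times X_1\times\N_1\ni(K,q',v,\lambda)\ \longmapsto\ J_K(U_{q'}+v)-\lambda\in L^4
$$
is of class ${\cal C}^1$ near $(k,q,0,0)$, and its differential in $(v,\lambda)$ at this point is an isomorphism. The implicit function theorem provides $\hat u_{K,q'}\in X$ and $\lambda_{K,q'}\in\N_1$, depending continuously on $(K,q')$ near $(k,q)$, such that
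$$
J_K(\hat u_{K,q'})=\lambda_{K,q'}\,,\qquad \hat u_{k,q'}=U_{q'}\,,\qquad\lambda_{k,q'}=0\,.
$$

Let $\Pi$ be the $L^2(\S^2)$-orthogonal projection onto $T_UZ_d$. The continuous maps $(q',g')\mapsto\Pi(\hat u_{K_j,q'}\circ g'-u_j)$, defined near $(q,g)$ in $\H^3\times\Rat_d$, converge uniformly to $\Pi(U_{q'}\circ g'-U)$. The limit is a local diffeomorphism that vanishes at $(q,g)$. By Brouwer's degree theory, for $j$ large these maps have zeros $(q_j,g_j)\to(q,g)$. Writing $\hat u_j=\hat u_{K_j,q_j}$ and $\lambda_j=\lambda_{K_j,q_j}$, we thus have
$$
u_j=\hat u_j\circ g_j+v_j\,,\qquad v_j\in X_0\,.
$$
The $g_j$ are bounded in ${\cal C}^2(\S^2,\S^2)$, and the area formula gives $\|v\circ g_j\|\le C\|v\|$ for all $v\in X$. Since $\hat u_j\to U_q$ in $X$ and $U_q$ is smooth, we get $\hat u_j\circ g_j\to U$ in $X$.

We claim that $t_j:=\|v_j\|+\|\lambda_j\|$ vanishes for $j$ large. Assume that $t_j>0$ along a subsequence, and let $\kappa_j$ be the function $\kappa$ associated to $g_j$. By conformal invariance and (\ref{eq:kappa}),
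$$
0=J_{K_j}(u_j)=4\mu^{-2}\kappa_j\,\lambda_j\circ g_j+{\cal A}_jv_j\,,\qquad {\cal A}_j:=\int_0^1J'_{K_j}(\hat u_j\circ g_j+tv_j)\,dt\,,
$$
and ${\cal A}_j\to J_k'(U)$ in the operator norm. Passing to subsequences, we have first $\lambda_j/t_j\to\lambda\in\N_1$, and then $v_j/t_j\to\f$ in $X_0$, where
$$
J_k'(U)\f=-4\mu^{-2}\kappa\,\lambda\circ g\,,\qquad\|\f\|+\|\lambda\|=1\,.
$$
Now $\lambda\circ g\in T_UZ_d\subseteq\N_U$. Testing the equation with it gives $\int\kappa|\lambda\circ g|^2=0$, that is, $\lambda=0$. Therefore $\f\in\N_U\setminus T_UZ_d$.

Let $\zeta$ be the branch point given by Lemma \ref{L:obstruction}. By Hurwitz's theorem, there are branch points $\zeta_j$ of $g_j$ such that $\zeta_j\to\zeta$. The differential of $\hat u_j\circ g_j$ vanishes at $\zeta_j$ and $u_j$ is conformal, so that
$$
0=(u_j)_z\cdot(u_j)_z=(v_j)_z\cdot(v_j)_z\qquad\text{at $\zeta_j$}\,.
$$
Dividing by $t_j^2$ and passing to the limit we obtain $\f_z(\zeta)\cdot\f_z(\zeta)=0$. This contradiction proves the claim.

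In conclusion, $u_j=\hat u_j\circ g_j$ and $J_{K_j}(\hat u_j)=0$ for $j$ large. The map $\hat u_j$ is of class ${\cal C}^2$ by Schauder theory, and it is an embedding because it is ${\cal C}^1$-close to $U_q$.
\QED

\appendix
\section{Appendix}

For completeness we recall why the manifolds $Z_d$ contain all $k$-bubbles. The argument is due to Hopf \cite{Hopf}; the Euclidean statement is in \cite{BrCo}.

\begin{Lemma}\label{L:Hopf}
Let $k>1$. Any nonconstant solution $u\in{\cal C}^2(\S^2,\H^3)$ to $J_k(u)=0$ belongs to $Z_d$ for some $d\ge1$.
\end{Lemma}

\proof
The map $u$ is smooth by elliptic regularity. By \cite[Lemma A.2]{CoMu}, outside a finite set $\Sigma$ it is a conformal immersion, with mean curvature $k$ with respect to the unit normal $\mathsf n$ parallel to $u_x\wedge u_y$. The Hopf differential has coefficient $\langle\nabla^\H_{\partial_z}u_z,\mathsf n\rangle_\H$. It is holomorphic outside $\Sigma$ by the Codazzi equations, and bounded near $\Sigma$ because $u$ is smooth. Hence it extends holomorphically to $\S^2$ and vanishes.

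Thus $u$ is totally umbilical on the connected set $\S^2\setminus\Sigma$, with principal curvatures $k>1$. Its image lies in the sphere of radius $\rho_k$ about some point $q$, and $\mathsf n$ points inward, as does the normal of $U_q$. So $g=U_q^{-1}\circ u$ is continuous on $\S^2$ and holomorphic outside $\Sigma$, that is, $g$ is a nonconstant rational map.
\QED

We turn to the Euclidean problem, where
$$
J_K(u)=\mu^{-2}\big(-\Delta u+2K(u)\,u_x\wedge u_y\big)\,,\qquad E(u)=\frac12\int|\nabla u|^2+\frac23\int u\cdot u_x\wedge u_y\,,
$$
and $k=1$ after a scaling. By \cite{BrCo}, the bubbles are the maps $q+\omega\circ g$, with $q\in\R^3$ and $g\in\Rat_d$, $d\ge1$. We keep the symbols $Z_d$ and $\nu(U)$.

\begin{Theorem}\label{T:Eucl}
Theorems \ref{T:main}, \ref{T:Loj} and \ref{T:rigid} hold for the Euclidean problem. Moreover, for any $U\in Z_d$ and for all $u$ close to $U$ in $H^1(\S^2,\R^3)$ one has
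$$
\dist_{H^1}(u,Z_d)\le C\|E'(u)\|_{H^{-1}}^{1/\sigma}\,,\qquad|E(u)-E(U)|\le C\|E'(u)\|_{H^{-1}}^{1+1/\sigma}\,,
$$
with $\sigma$ as in Theorem \ref{T:Loj}. Neither exponent can be increased.
\end{Theorem}

\proof
Formula (\ref{eq:polar}) holds with $r$ in place of $\sinh r$ and with $h(r)=r^2-\frac23r^3$. Since $h'(1)=0$ and $h''(1)=-2$, Lemma \ref{L:split} holds with $1$ in place of $\sinh\rho_k$. The rest of Section \ref{S:index} depends on $g$ only. Identity (\ref{eq:Phi}) holds for $\Phi(u)=u_z\cdot u_z$, and so the proofs in Section \ref{S:nonlinear} apply unchanged.

Finally, $E$ extends to a continuous cubic polynomial on $H^1(\S^2,\R^3)$ by \cite{We}. The operator $E''(U):H^1\to H^{-1}$ is a compact perturbation of $-\Delta$, hence Fredholm, and its kernel is $\N_U$. The end of the proof of Lemma \ref{L:split} shows that $Z_d$ is embedded in $H^1$. Together with Lemma \ref{L:obstruction}, these are the only facts used in the proof of Theorem \ref{T:Loj}, which can thus be repeated with $(H^1,H^{-1})$ in place of $(H^{2,s},L^s)$.
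\QED

\begin{Remark}
The Morse index of a complete orientable minimal surface in $\R^3$ with finite total curvature equals the index of the operator associated to its extended Gauss map \cite{FC}. By Lemma \ref{L:scalar}, if the surface has genus zero and Gauss map $g\in\Rat_d$, then its index is the rank of $\T$, and in particular is at least $2d-m_d$.
\end{Remark}

\begin{Remark}
For a harmonic map $u:\S^2\to\S^n$ with energy $4\pi d>0$, let $\ind_S(u)$ and $\nul_S(u)$ be the index and the nullity of $-\Delta-|\nabla u|^2$. Such a map is linearly full in some great sphere $\S^{2m}$, see \cite{Ba}. If $m\ge2$, a theorem of Ejiri \cite{Ej}, recalled in \cite[Section 3]{Ka}, provides a family of harmonic maps that starts at $u$ and converges smoothly to a harmonic map into $\S^{2m-2}$ with the same $\ind_S$ and $\nul_S$. The energy is constant along this family. By iteration one reaches a holomorphic or antiholomorphic map into $\S^2$. Hence Lemmata \ref{L:scalar} and \ref{L:count} give, for every $n\ge2$,
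$$
2\ind_S(u)+\nul_S(u)=4d+1\,,\qquad \ind_S(u)\ge 2d-m_d\,.
$$
\end{Remark}

\end{document}
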